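\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\res}{res}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}

\title[Noncommutative elliptic beta integrals]
{Elliptic beta integrals and transformations\\with noncommutative parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We extend the elliptic beta integral, its type I generalization of type
$C_n$, and Rains' transformation of type $A$ to parameters which are square
matrices subject to no commutation relations. The extensions express
determinants of matrix-valued contour integrals, or ratios of two such
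determinants, by finitely many residues of the integrands. They are elliptic
counterparts of the product formula for the determinant of periods of a
Fuchsian system.
\end{abstract}

\maketitle

\section{Introduction}

Hypergeometric functions with matrix parameters entered the theory of
orthogonal matrix polynomials through the work of Tirao~\cite{T} and others,
and Schlosser~\cite{S1,S2} began to look for the identities they satisfy. He
found noncommutative forms of the Chu--Vandermonde, Pfaff--Saalsch\"utz and
Dougall summations, the last two under commutation relations among the
parameters. Among the things left to be found he named a noncommutative gamma
function, which is needed for nonterminating identities, and transformation
formulae. In the commutative theory a large part of such identities are now
known to descend from a few results on elliptic hypergeometric integrals.
Chief among these are Spiridonov's elliptic beta integral~\cite{Sp}, its $C_n$
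extension conjectured by van Diejen and Spiridonov~\cite{DS}, and the
transformations of Rains~\cite{R1}, who also proved that conjecture.

Here we prove noncommutative identities at this top level. A product of $r$
theta functions is replaced by a theta function $P$ of order $r$ whose $r$
coefficients are arbitrary $N\times N$ matrices. A product of elliptic gamma
functions is replaced by a matrix solution of the corresponding difference
equation, singled out by the position of its poles. For example, when $r=6$
the zeros of $\det P$ give $6N$ numbers $t_j$, there is a matrix $G(z)$ which
plays the role of $\prod_{j=1}^6\Gamma(t_jz^{\pm1})$, and under the usual
balancing condition we obtain
\begin{equation}\label{intro}
\det\left(\frac{(p;p)_\infty(q;q)_\infty}{4\pi i}
\int\frac{G(z)}{\Gamma(z^{\pm2})}\frac{dz}z\right)^{2}
=\frac{\cR(G)}{\prod_{j=1}^{6N}\Gamma(t_j^2)}.
\end{equation}
Here $\cR(G)$ is an explicit determinant in the residues of $G$ at the points
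$t_j$. For $N=1$ it equals $\prod_{i,j}\Gamma(t_it_j)$, and \eqref{intro} is
the square of the elliptic beta integral. Our main results are the
transformation in Theorem~\ref{thmA} and the evaluations in
Theorems~\ref{thmA0} and~\ref{thmC}.

The closest earlier work is of two kinds. On the one hand, Rains and
Spiridonov~\cite{RS} interpreted the $C_n$ integral as a determinant of
periods of a scalar elliptic difference equation, and Ito and Noumi~\cite{IN}
evaluated further determinants with scalar integrands. For differential
systems of arbitrary rank, determinants of periods were computed by Loeser and
Sabbah~\cite{LS} and by Saito and Terasoma~\cite{ST}. On the other hand,
solutions with prescribed poles of elliptic difference systems, and the vector
bundles they form, were constructed by Krichever~\cite{K} and
Rains~\cite[Sec.~13]{R2}. The gamma function $G$ is an instance of their
constructions. For $N=2$ its equation is the linear problem of the elliptic
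Painlev\'e and Garnier systems~\cite{OR}. As far as we know, the determinant
of periods has not been evaluated for such nonrigid elliptic systems. The
scalar proofs move the $t_j$ individually. For $N>1$ the $t_j$ no longer
determine $P$, and a different argument is required.

The paper is arranged as follows. Section~\ref{secprel} contains the classical
notation and the noncommutative definitions. In Section~\ref{seclem} we
collect four lemmas, one of which shows that our hypotheses hold for almost
all matrices. Section~\ref{secA} treats the transformation. The main step is
to construct maps between the kernels of the two period matrices. This shows
that the two determinants have the same zeros in an auxiliary variable, and
their ratio is then read off from an asymptotic expansion. In
Section~\ref{secC} we deduce the beta integrals by splitting a determinant
into its even and odd parts. Section~\ref{secmore} gives two consequences, an
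identity for series of noncommutative shifted factorials and a star-triangle
relation.

We should say what is not achieved. For $N>1$ the matrix $G$ is not given by
an explicit infinite product; it is the transcendental function in terms of
which the integrals are evaluated. Apart from the star-triangle relation, our
identities concern determinants, and \eqref{intro} leaves a sign undetermined.
Matrix versions of Rains' transformation of type $BC$ and of the elliptic
Selberg integral remain to be found.

\section{Preliminaries}\label{secprel}

\subsection{Classical (commutative) theta and gamma functions}

Fix $p,q$ with $0<|p|,|q|<1$ and $p^kq^l\ne1$ for $(k,l)\in\Z^2\setminus\{0\}$.
Let
\[
\Lambda=p^\Z q^\Z,\qquad\Lambda_\pm=\{p^{\pm k}q^{\pm l}:k,l\ge0\}.
\]
Two numbers are \emph{congruent} if their quotient lies in $\Lambda$.
\emph{Generic} means outside a countable union of proper analytic subsets.
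With $(z;p)_\infty=\prod_{k\ge0}(1-zp^k)$, put
\[
\theta(z;p)=(z;p)_\infty(p/z;p)_\infty,\qquad
\Gamma(z)=\prod_{w\in\Lambda_+}\frac{1-pqw/z}{1-wz},\qquad
\kappa=(p;p)_\infty(q;q)_\infty.
\]
A double sign in an exponent stands for a product, as in
$\Gamma(tz^{\pm1})=\Gamma(tz)\Gamma(t/z)$. We freely use the formulae
\begin{gather*}
\theta(pz;p)=\theta(1/z;p)=-z^{-1}\theta(z;p),\qquad
\Gamma(qz)=\theta(z;p)\Gamma(z),\qquad\Gamma(z)\Gamma(pq/z)=1,\\
\frac1{\Gamma(z^{\pm1})}=\theta(z;p)\theta(1/z;q),\qquad
\lim_{z\to1}(1-z)\Gamma(z)=\frac1\kappa,
\end{gather*}
and the duplication formula
\begin{equation}\label{dup}
\Gamma(z^2)=\prod_{\sigma^2\in\{1,p,q,pq\}}\Gamma(\sigma z).
\end{equation}

Let $\Theta_n(\lambda)=\Theta_n(\lambda;p)$ be the space of \emph{theta
functions of order $n$}, that is, of holomorphic functions on $\C^*$ with
$f(pz)=\lambda z^{-n}f(z)$. It is zero for $n<0$. Its nonzero elements are the
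products
\begin{equation}\label{fact}
cz^k\prod_{j=1}^n\theta(z/w_j;p)\qquad\text{with}\qquad
p^k\prod_{j=1}^n(-w_j)=\lambda.
\end{equation}
If $f\in\Theta_n(\lambda)$, then $f(1/z)\in\Theta_n(1/(p^n\lambda))$. For
$n\ge1$ the series
\[
\vartheta_{n,l}(z;\lambda)=\sum_{j\in\Z}\lambda^jp^{jl+n\binom{j+1}2}z^{-l-jn}
\qquad(l\in\Z)
\]
lie in $\Theta_n(\lambda)$, those with $0\le l<n$ form a basis, and
\begin{equation}\label{shift}
\vartheta_{n,l}(z;p\lambda)=z\,\vartheta_{n,l+1}(z;\lambda),\qquad
\vartheta_{n,n}(z;\lambda)=\lambda^{-1}p^{-n}\vartheta_{n,0}(z;\lambda).
\end{equation}

We write $\res_wf$ for the residue of $f(z)\,dz/z$ at $w$. Suppose that the
poles of $f$ lie in two disjoint closed discrete subsets of $\C^*$, an
\emph{inner set} which is bounded and an \emph{outer set} which is bounded
away from $0$. Then $\oint f$ denotes the integral of $f(z)\,dz/(2\pi iz)$
over a cycle which winds once around $0$ and the inner points and does not
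wind around the outer points. It is unchanged if the two sets are enlarged. It
is also invariant under $z\mapsto cz$ and $z\mapsto c/z$, provided the sets
are transported (and, in the second case, interchanged).

\subsection{Noncommutativity}\label{subsecnc}

Let $P$ and $Q$ be $N\times N$ matrices with entries in $\Theta_K(\alpha)$ and
$\Theta_K(\beta)$, respectively, whose determinants do not vanish identically.
Thus $P=\sum_{l=0}^{K-1}P_l\,\vartheta_{K,l}(z;\alpha)$ with arbitrary constant
matrices $P_l$, and similarly for $Q$. Choose representatives
$a_1,\dots,a_{KN}$ and $b_1,\dots,b_{KN}$ modulo $p^\Z$ of the zeros of
$\det P$ and $\det Q$, listed with multiplicity, and put $B=b_1\cdots b_{KN}$.
We call $(P,Q,a,b)$ a \emph{system} if it is in general position in the
following sense.
\begin{enumerate}
\item[(S1)] $P^{-1}$ and $Q^{-1}$ have only simple poles.
\item[(S2)] No $a_i$ is congruent to any $b_j$. Congruent $a_i$ are equal, and
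so are congruent $b_j$.
\item[(S3)] If a product of $KN$ of the $b_j$, with repetitions allowed, is
congruent to $B$, then it equals $B$.
\end{enumerate}
Let $\cY$ be the space of meromorphic column vectors $y$ on $\C^*$ such that
\begin{equation}\label{eq}
Q(qz)y(qz)=P(z)y(z),
\end{equation}
and whose poles are simple and lie in the outer and inner sets
\[
\cA=\bigcup_ja_j\Lambda_-,\qquad\cB=\bigcup_jb_j\Lambda_+.
\]
Let $\cY_0$ be the subspace of solutions which are holomorphic at every $b_j$.
By \eqref{eq}, these are the solutions with poles in $\cA\cup p\cB$. For $N=1$
the elements of $\cY$ are products of a theta function of nome $q$ and
\begin{equation}\label{gamma}
\gamma(z)=\prod_{j=1}^{KN}\Gamma(z/a_j)\Gamma(b_j/z).
\end{equation}

A system is \emph{balanced of type $(n,m)$}, where $n,m\ge0$, if
\begin{equation}\label{bal}
K=n+m,\qquad\beta=q^m\alpha,\qquad\prod_{j=1}^{KN}\frac{b_j}{a_j}=(pq)^{mN}.
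\end{equation}
Its \emph{dual}, for which all objects carry a tilde, is given by
\begin{equation}\label{dual}
\tilde P(z)=P\Bigl(\frac1{qz}\Bigr)^{T},\quad
\tilde Q(z)=Q\Bigl(\frac1z\Bigr)^{T},\quad
\tilde a_j=\frac1{pqa_j},\quad\tilde b_j=\frac1{b_j},\quad
\tilde\lambda=\frac\lambda{p^m\beta},
\end{equation}
where $\lambda\in\C^*$ is a free parameter. We have
$\tilde\alpha=1/((pq)^K\alpha)$ and $\tilde\beta=1/(p^K\beta)$. Hence the dual
is balanced of type $(m,n)$, and \eqref{dual} is an involution. We call a
balanced system \emph{regular} if $\cY_0=0$ and $\tilde\cY_0=0$. We shall see
that then $\dim\cY=nN$.

Suppose that $n\ge1$ and $\dim\cY=nN$. Let $Y$ be an $N\times nN$ matrix whose
columns form a basis of $\cY$, and let $\Phi$ be the $nN\times N$ matrix with
blocks $\vartheta_{n,l}(z;\lambda)I$, $0\le l<n$. For $M\ge0$ define the
\emph{period determinant} and the \emph{residue determinant}
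\begin{equation}\label{DR}
D_M(\lambda)=\det\oint z^M\Phi Y,\qquad
R_M(\lambda)=\det\sum_b\res_b\bigl(z^M\Phi Y\bigr),
\end{equation}
where $b$ runs over the distinct values of the $b_j$. We abbreviate $D=D_0$
and $R=R_0$. The contour surrounds the doubly infinite set $\cB$, whereas $R$
involves at most $KN$ of its points.

The beta integrals require a symmetric system. Let $r\ge4$ be even, let $P$
have entries in $\Theta_r(1/e)$, where $e\in\C^*$, and write
\[
\det P(z)=c\prod_{j=1}^{rN}\theta(t_jz;p),\qquad t_1\cdots t_{rN}=e^N.
\]
Assume that $(P(z),P(1/z),1/t,t)$ is a system; in particular
$t_it_j\notin\Lambda$ for all $i,j$. A \emph{noncommutative elliptic gamma
function} for $P$ is a meromorphic $N\times N$ matrix $G$, whose poles are
simple and lie in the sets $(t_j\Lambda_+)^{\pm1}$, such that
\begin{gather}\label{G1}
G(1/z)=G(z),\qquad P\bigl(1/(qz)\bigr)G(qz)=P(z)G(z),\\
\label{G2}
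\det G(z)=\prod_{j=1}^{rN}\Gamma(t_jz^{\pm1}).
\end{gather}

\section{Elementary properties of the solutions}\label{seclem}

The first lemma is a special case of the constructions in \cite{K} and
\cite[Sec.~13]{R2}. We include its short proof.

\begin{Lemma}\label{lemW}
For any system, the solutions of \eqref{eq} on $q$-invariant open sets, with
at most simple poles in $\cA\cup\cB$ and no others, are the sections of a
holomorphic vector bundle $W$ of rank $N$ on $\C^*/q^\Z$. A family of $N$
local sections is a frame if and only if its determinant divided by $\gamma$
has no zeros. If the system is balanced of type $(n,m)$, then $\deg W=nN$.
\end{Lemma}

\begin{proof}
By (S2) an orbit $zq^\Z$ contains at most one zero $w$ of $\det P\det Q$.
Choose a point $z_*$ of the orbit as follows: $z_*=w/q$ if $w\in\cB$,
$z_*=qw$ if $w\in\cA$, and $z_*=w$ for any other zero. If there is no zero,
$z_*$ is arbitrary. In each case $z_*\notin\cA\cup\cB$ and
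$\gamma(z_*)\ne0,\infty$. By (S1), the recursions
\[
y(z)=Q(z)^{-1}P(z/q)y(z/q),\qquad y(z)=P(z)^{-1}Q(qz)y(qz)
\]
extend every holomorphic germ at $z_*$ to a solution along the orbit which has
only the permitted poles. This gives local trivializations of $W$.

Write $\det P$ and $\det Q$ in the form \eqref{fact}, with zeros $a_j$ and
$b_j$ and powers $z^k$ and $z^{k'}$. If $\gamma\psi$ is the determinant of $N$
sections, then \eqref{eq} gives $\psi(qz)=cz^{k-k'-KN}\psi(z)$ for a constant
$c\neq0$. Evaluating at $z_*$ yields the criterion for frames, and
$\deg W=KN-k+k'$. Under \eqref{bal} we have $k-k'=mN$.
\end{proof}

For $S\subset\{1,\dots,KN\}$ we write $b_S=\prod_{j\in S}b_j$.

\begin{Lemma}\label{lemres}
A balanced system of type $(n,m)$ satisfies
\begin{equation}\label{RR}
\dim\cY\ge nN+\dim\tilde\cY_0.
\end{equation}
Suppose that it is regular and $n\ge1$. Then $\dim\cY=nN$,
$\dim\tilde\cY=mN$, and $R_M$ is a linear combination of the sequences $b_S^M$
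with $|S|=nN$. If $m\ge1$, then
\begin{equation}\label{RRt}
R_M(\lambda)=c_0B^M\tilde R_M(\tilde\lambda)
\end{equation}
with $c_0\ne0$ independent of $M$. If $m=0$ and $\lambda\notin\beta p^\Z$,
then $R_M=B^MR\ne0$.
\end{Lemma}

\begin{proof}
By (S1) and the Smith normal form, the rank of $\res_bQ^{-1}$ is the
multiplicity of $b$. So there are columns $v_j$ and rows $w_j$ with
\[
\res_bQ^{-1}=\sum_{j:\,b_j=b}v_jw_j.
\]
For $\tilde y\in\tilde\cY$ put $x(z)=\tilde y(1/z)^T$. This row vector
satisfies
\begin{equation}\label{adj}
x(qz)P(z)=x(z)Q(z),
\end{equation}
and its poles lie in the sets $pqa_j\Lambda_+$ and $b_j\Lambda_-$. Comparing
the two sides of \eqref{eq} and of \eqref{adj}, we see that
\begin{equation}\label{poles}
\begin{gathered}
\text{the poles of $Qy$ lie in $\cA\cup q\cB$,}\\
\text{the poles of $xQ$ lie in the sets $pqa_j\Lambda_+$ and
$q^{-1}b_j\Lambda_-$.}
\end{gathered}
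\end{equation}
In particular the numbers $\eta_j=w_j(Qy)(b_j)$ and $\xi_j=(xQ)(b_j)v_j$ are
defined, and with sums over $b_j=b$,
\[
\res_by=\sum\eta_jv_j,\qquad\res_bx=\sum\xi_jw_j,\qquad
\res_b(xQy)=\sum\xi_j\eta_j.
\]

For every local section $y$ of $W$ the function $xQy$ is $q$-periodic. Its
poles fill whole $q$-orbits, so by \eqref{poles} they lie on the orbits
$b_jq^\Z$. If $\tilde y\in\tilde\cY_0$ there are none, and $y\mapsto xQy$ is a
holomorphic section of $W^*$. The Riemann--Roch theorem,
$h^0(W)-h^0(W^*)=\deg W$, now gives \eqref{RR}. For $y\in\cY$ the residue
theorem on $\C^*/q^\Z$ gives $\sum_{j=1}^{KN}\xi_j\eta_j=0$. In a regular
system $y\mapsto\eta$ and $\tilde y\mapsto\xi$ are injective, so
$\dim\cY+\dim\tilde\cY\le KN$. Together with \eqref{RR} and its dual this
determines both dimensions.

Next let $\phi$ be a row with entries in $\Theta_n(\lambda)$, let $\tilde\phi$
be a row with entries in $\Theta_m(\tilde\lambda)$, and put
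$\chi(z)=\tilde\phi(1/z)^T$. The entries of $\chi$ lie in
$\Theta_m(\beta/\lambda)$. Hence $\phi Q^{-1}\chi$ is $p$-periodic, and
$\sum_j\phi(b_j)v_jw_j\chi(b_j)=0$. If all $\phi(b_j)v_j$ vanish, then
$\phi Q^{-1}$ has entries in $\Theta_{-m}(\lambda/\beta)$. This forces
$\phi=0$, unless $m=0$ and $\lambda\in\beta p^\Z$. In the same way $\chi$ is
determined by the numbers $w_j\chi(b_j)$.

Let $\phi$, $y$, $\tilde y$, $\tilde\phi$ run through our bases. We obtain
matrices $F$ with rows $(\phi(b_j)v_j)_j$, $H$ with columns $\eta$, $\Xi$ with
rows $\xi$, and $E$ with columns $(w_j\chi(b_j))_j$. They have full rank,
$FE=0$ and $\Xi H=0$. With $\mathbf b=\operatorname{diag}(b_j)$,
\[
R_M=\det(F\mathbf b^MH),\qquad
\tilde R_M=(-1)^{mN}\det(\Xi\,\mathbf b^{-M}E).
\]
The Cauchy--Binet formula gives the assertion about the $b_S^M$. For $m=0$ the
matrices $F$ and $H$ are square, and we are done. For $m\ge1$ choose $F'$ and
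$H'$ with $F'E=I$ and $\Xi H'=I$. Then
$\hat F=\left(\begin{smallmatrix}F\\F'\end{smallmatrix}\right)$ and
$\hat H=(H,H')$ are invertible. The upper left block of
$\hat F\mathbf b^M\hat H$ is $F\mathbf b^MH$, and the lower right block of its
inverse is $\Xi\,\mathbf b^{-M}E$. Jacobi's theorem on complementary minors
gives \eqref{RRt} with $c_0=(-1)^{mN}\det\hat F\det\hat H$.
\end{proof}

\begin{Lemma}\label{lemgen}
{\rm(i)} Let $n\ge1$, $K=n+m\ge2$ and $\beta=q^m\alpha$. For almost all $P$
and $Q$ the representatives $a_j$, $b_j$ can be chosen so as to give a regular
balanced system of type $(n,m)$.

{\rm(ii)} Let $r\ge4$ be even. For almost all $P$ with entries in
$\Theta_r(1/e)$ the $t_j$ can be chosen so that a gamma function $G$ exists.
It is unique up to right multiplication by a constant matrix of
determinant~$1$.
\end{Lemma}

\begin{proof}
Consider first a holomorphic family of data $(P,Q,a,b)$ in which $\det P$ and
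$\det Q$ have simple zeros. Put
$u=y\prod_j\prod_{w\in\Lambda_+}(1-wz/a_j)(1-wb_j/z)$. Then \eqref{eq} becomes
$Lu=0$, where
\[
Lu=\prod_j(z/a_j;p)_\infty\,Q(qz)u(qz)-\prod_j(b_j/(qz);p)_\infty\,P(z)u(z).
\]
Under (S2), $y\in\cY$ means that $u$ is holomorphic on $\C^*$. We claim that
the parameters for which $Lu=0$ has a nonzero holomorphic solution form an
analytic set.

The equation can be solved with holomorphic coefficients for $u(qz)$ when
$|z|$ is small, and for $u(z)$ when $|z|$ is large. Locally in the parameters
we may therefore replace $\C^*$ by a fixed large annulus $U$, with no zeros of
$\det P\det Q$ on its boundary. Regard $L$ as an operator between the Hilbert
spaces of square integrable holomorphic vectors on $U$ and on $U\cap q^{-1}U$.
Solving for $u$ near the two boundary circles gives
$\|u\|_U\le c(\|Lu\|+\|u\|_{U'})$ with $U'$ relatively compact in $U$. Thus
$L$ has closed range and a kernel of finite dimension. It depends
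holomorphically on the parameters. After splitting off an invertible block,
its kernel is locally that of a holomorphic family of linear maps on a space
of finite dimension. Such a map fails to be injective exactly when its maximal
minors vanish, which proves the claim.

For (i), the pairs $(P,Q)$ whose determinants have simple zeros form the
complement of a proper analytic subset of a vector space. The choices of
representatives form a covering of this complement. Take the connected
component containing a direct sum of $N$ generic scalar balanced systems of
type $(n,m)$, each with $\prod_j(-b_j)=\beta$. Condition \eqref{bal} holds on
the whole component, since $\prod_jb_j/a_j$ is locally constant. The direct
sum satisfies (S2) and (S3). It is regular, because in the scalar case $\cY_0$
and $\tilde\cY_0$ are spaces of theta functions of orders $-m$ and $-n$ with
generic multipliers. Now (S2) and (S3) exclude countably many analytic sets.
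Regularity excludes two more, by the claim applied to $(P,Q,a,pb)$ and to
$(\tilde P,\tilde Q,\tilde a,p\tilde b)$. All these sets are proper, which
proves (i).

For (ii), the same argument applies to $(-P(z),P(1/z),1/t,t)$. It shows that,
for almost all $P$ and suitable $t_j$, this is a system with $\cY=0$. Indeed,
in the scalar case its solutions are $\gamma\psi$ with $\psi$ holomorphic and
$\psi(qz)=-\psi(z)$, so $\psi=0$. Let $W$ be the bundle of
$(P(z),P(1/z),1/t,t)$. Its determinant is trivialized by
$\gamma=\prod_j\Gamma(t_jz^{\pm1})$, and we have just seen that its twist by a
certain line bundle of degree $0$ has no sections.

The involution $y(z)\mapsto y(1/z)$ acts on $W$. By \eqref{eq} it acts
trivially on the fibres over the four fixed points $\pm1$, $\pm q^{-1/2}$. So
$W$ is the pull-back of a bundle $\bigoplus_i\mathcal O(k_i)$ on the quotient
$\mathbb P^1$, with $\sum_ik_i=0$. If some $k_i$ were positive, every twist of
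$W$ by a line bundle of degree $0$ would have a section. Hence all $k_i$
vanish, and $W$ has a global frame of invariant sections. After scaling, this
frame is $G$. By Lemma~\ref{lemW} any gamma function is a global frame, which
gives uniqueness.
\end{proof}

In the last lemma, $\mathbb K=\C[\varepsilon]/(\varepsilon^k)$ for some
$k\ge1$. Working over $\mathbb K$ will allow us to count zeros with
multiplicities.

\begin{Lemma}\label{lemp}
Let $n\ge1$, let $\lambda$ be a unit of $\mathbb K$, and let $y$ be a
$\mathbb K$-valued meromorphic function whose poles are simple and lie in
$\cA\cup\cB$. Suppose that $\oint\vartheta_{n,l}(z;\lambda)y(z)=0$ for
$0\le l<n$. Then
\begin{equation}\label{cob}
y(z)=g(z)-\lambda z^{-n}g(pz)
\end{equation}
for a meromorphic function $g$, depending linearly on $y$, whose poles are
simple and lie in $\cA\cup p\cB$.
\end{Lemma}

\begin{proof}
The moments $y_l=\oint z^{-l}y$ grow at most exponentially in $|l|$. By
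Cauchy's formula $y=y_++y_-$, where $y_+$ has poles only in $\cA$ and equals
$\sum_{l\ge0}y_lz^l$ near $0$, while $y_-$ has poles only in $\cB$ and equals
$\sum_{l<0}y_lz^l$ near $\infty$. The hypothesis holds for all $l\in\Z$, since
$\vartheta_{n,l+n}$ is a unit multiple of $\vartheta_{n,l}$. So we may define
\[
g_l=\sum_{j\ge0}\lambda^jp^{jl+n\binom{j+1}2}y_{l+jn}
=-\sum_{j<0}\lambda^jp^{jl+n\binom{j+1}2}y_{l+jn}.
\]
Then $g_l-\lambda p^{l+n}g_{l+n}=y_l$. Using the first sum for $l\ge0$ and the
second for $l<0$, we see that $g_l$ grows at most exponentially in $|l|$.
Hence $g_+=\sum_{l\ge0}g_lz^l$ converges near $0$, $g_-=\sum_{l<0}g_lz^l$
converges near $\infty$, and
\[
g_\pm(z)-\lambda z^{-n}g_\pm(pz)
=y_\pm(z)\mp\lambda\sum_{l=0}^{n-1}g_lp^lz^{l-n}.
\]
The upper equation, solved for $g_+(z)$, continues $g_+$ to $\C^*$ with simple
poles in $\cA$. The lower one, solved for $g_-(pz)$, continues $g_-$ with
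simple poles in $p\cB$. Take $g=g_++g_-$.
\end{proof}

\section{Transformations of type $A$}\label{secA}

For $N=1$ and $\gamma$ as in \eqref{gamma}, let
\[
I_n(Z;a,b)=\frac{\kappa^{n-1}}{n!}\int_{z_1\cdots z_n=Z}
\frac{\gamma(z_1)\cdots\gamma(z_n)}{\prod_{k\ne l}\Gamma(z_k/z_l)}
\prod_{l=1}^{n-1}\frac{dz_l}{2\pi iz_l},
\]
continued meromorphically in the parameters. Under \eqref{bal}, Rains'
transformation between $A_{n-1}$ and $A_{m-1}$ \cite[Sec.~4]{R1} reads
\begin{equation}\label{rains}
I_n(Z;a,b)=\prod_{i,j=1}^{n+m}\Gamma(b_j/a_i)\;I_m(Z/B;\tilde a,\tilde b).
\end{equation}
To see what a matrix version should look like, integrate $I_n$ over $Z$
against a product of two theta functions of order one, with nomes $p$ and $q$.
By the elliptic Vandermonde determinant and Andr\'eief's identity the result
is a period determinant $D$. The integral on the right-hand side gives
$\tilde D$, and the prefactor in \eqref{rains} becomes $R/\tilde R$. In this
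form the identity survives for all $N$.

\begin{Theorem}\label{thmA}
Let $(P,Q,a,b)$ be a regular balanced system of type $(n,m)$ with $n,m\ge1$,
and let its dual be given by \eqref{dual}. Then, for all $\lambda\in\C^*$,
\begin{equation}\label{thmAgl}
\det\Bigl(\oint\Phi Y\Bigr)\,
\det\Bigl(\sum_{\tilde b}\res_{\tilde b}\tilde\Phi\tilde Y\Bigr)
=\det\Bigl(\oint\tilde\Phi\tilde Y\Bigr)\,
\det\Bigl(\sum_b\res_b\Phi Y\Bigr).
\end{equation}
\end{Theorem}

In other words, $D/R$ is invariant under duality. This quotient does not
depend on the choice of bases. For $m=0$ we obtain an evaluation.

\begin{Theorem}\label{thmA0}
Let $(P,Q,a,b)$ be a balanced system of type $(n,0)$ with $\dim\cY=nN$, for
instance a regular one. Then, for all $\lambda\in\C^*$,
\begin{equation}\label{thmA0gl}
\det\Bigl(\oint\Phi Y\Bigr)=\det\Bigl(\sum_b\res_b\Phi Y\Bigr).
\end{equation}
\end{Theorem}

For $N=1$ this reflects the fact that $I_n$ degenerates to a delta function in
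$Z$ when $m=0$; see Spiridonov and Vartanov~\cite{SV}. The proofs do not use
\eqref{rains}. They rest on the following lemma.

\begin{Lemma}\label{lemzero}
Consider a regular balanced system of type $(n,m)$ with $n\ge1$. If $m\ge1$,
then $D(\lambda)$ and $\tilde D(\tilde\lambda)$ vanish to the same order at
every $\lambda_0\in\C^*$. If $m=0$, the same is true of $D(\lambda)$ and
$\theta(\lambda/\beta;p)^N$.
\end{Lemma}

\begin{proof}
Put $\lambda=\lambda_0+\varepsilon\in\mathbb K$. Suppose that a square matrix,
holomorphic at $\lambda_0$, has elementary divisors $\varepsilon^{d_i}$ there,
with $0\le d_i\le\infty$. Then its left and right kernels over $\mathbb K$
both have complex dimension $\sum_i\min(d_i,k)$. As $k\to\infty$ this tends to
the order of its determinant. So it suffices to compare kernels.

An element of the right kernel of $\oint\Phi Y$ is a solution
$y\in\cY\otimes\mathbb K$ whose components satisfy the hypothesis of
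Lemma~\ref{lemp}. Let $g$ be the column vector provided by that lemma, and put
\[
\chi(z)=Q(z)g(z)-P(z/q)g(z/q).
\]
By \eqref{cob}, $g(pz)=\lambda^{-1}z^n(g-y)(z)$. Using $\beta=q^m\alpha$ and
then \eqref{eq}, we get
\[
\chi(pz)=\frac\beta\lambda z^{-m}
\bigl[Q(z)(g-y)(z)-P(z/q)(g-y)(z/q)\bigr]=\frac\beta\lambda z^{-m}\chi(z).
\]
The poles of $\chi$ therefore fill whole $p$-orbits. They also lie in
$q\cA\cup p\cB$, which contains no such orbit. Hence $\chi$ is holomorphic,
and $\tilde\phi(z)=\chi(1/z)^T$ is a $\mathbb K$-linear combination of the
rows of $\tilde\Phi$ when $m\ge1$. If $\chi=0$, then
$g\in\cY_0\otimes\mathbb K=0$ and so $y=0$. Thus $y\mapsto\chi$ is injective.

Let $m\ge1$. Take $\tilde y\in\tilde\cY$ and $x(z)=\tilde y(1/z)^T$. By
\eqref{adj},
\[
x(z)\chi(z)=f(z)-f(z/q),\qquad\text{where}\quad f=xQg.
\]
We use the inner and outer sets
\[
\mathcal I=p\cB\cup\bigcup_jpqa_j\Lambda_+,\qquad
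\mathcal J=q\cA\cup\bigcup_jb_j\Lambda_-.
\]
They are disjoint, as one sees from (S2) and the exponents of $p$. By
\eqref{poles} the poles of $f$ lie in $\mathcal I\cup q^{-1}\mathcal J$. Since
$q\mathcal I\subset\mathcal I$ and $q^{-1}\mathcal J\subset\mathcal J$, it
follows that $\oint f(z)=\oint f(z/q)$. Therefore
$\oint\tilde\phi\tilde y=\oint x\chi=0$. We have embedded the right kernel of
$\oint\Phi Y$ into the left kernel of $\oint\tilde\Phi\tilde Y$. So the order
of $D$ is at most that of $\tilde D$, and duality gives the reverse
inequality.

Let $m=0$. The Laurent coefficients of $\chi$ satisfy
$(p^j-\beta/\lambda)\chi_j=0$. So $\chi$ lies in a space of complex dimension
$N$ if $\lambda_0\in\beta p^\Z$, and $\chi=0$ otherwise. This bounds the order
of $D$ from above. Conversely, let $\lambda_0=\beta p^j$. The rows of
$z^j(Q-q^jP)$ have entries in $\Theta_n(\lambda_0)$, and for $y\in\cY$ we
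have, by \eqref{eq} and \eqref{poles},
\[
\oint z^j(Q-q^jP)y=\oint z^jQ(z)y(z)-\oint(qz)^jQ(qz)y(qz)=0.
\]
These $N$ rows are linearly independent. Indeed, if $c(Q-q^jP)=0$ for a
constant row $c$, then $x=cz^j$ solves \eqref{adj} and comes from
$\tilde\cY_0=0$. Hence $D$ vanishes to order at least $N$ at $\lambda_0$.
\end{proof}

The device of twisting by $z^M$ and letting $M\to\infty$, which we use next,
is familiar from the differential case; compare \cite{LS}.

\begin{proof}[Proof of Theorem~\ref{thmA}]
We proceed in three steps.

\smallskip
\noindent1. \emph{Asymptotic expansions.} Fix $\lambda$. Shrinking the contour
to a small circle $|z|=\delta$ gives
\[
\oint z^M\Phi Y=\sum_{w\in\cB,\ |w|>\delta}w^M\res_w(\Phi Y)+O(\delta^M)
\qquad(M\to\infty).
\]
So there is an expansion $D_M\sim\sum_Zc_ZZ^M$, where $Z$ runs over the
products of $nN$ elements of $\cB$. This means that for every $\delta>0$ the
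finite sum over $|Z|\ge\delta$ differs from $D_M$ by $o(\delta^M)$. The
coefficients of such an expansion are unique. Each contributing term has
\[
Z=p^iq^l\prod_jb_j^{k_j},\qquad i,l,k_j\ge0,\quad\sum_jk_j=nN,
\]
and the terms with $i=l=0$ add up to $R_M$. Likewise $B^M\tilde D_M$ has an
expansion with
\[
Z=p^iq^lB\prod_jb_j^{-k_j},\qquad i,l,k_j\ge0,\quad\sum_jk_j=mN,
\]
in which the terms with $i=l=0$ add up to $B^M\tilde R_M$.

Let $|S|=nN$, and suppose that $Z$ is congruent to $b_S$. Apply (S3) to
$(B/b_S)\prod_jb_j^{k_j}$ in the first case, and to $b_S\prod_jb_j^{k_j}$ in
the second. In both cases it follows that $Z=p^iq^lb_S$. Consequently:
\begin{enumerate}
\item[(a)] the coefficient of $b_S^M$ in $D_M$ is the same as in $R_M$, and in
$B^M\tilde D_M$ it is the same as in $B^M\tilde R_M$;
\item[(b)] $(p^{-i}b_S)^M$ with $i>0$ occurs in neither expansion.
\end{enumerate}
If $R(\lambda)=0$, then $\tilde R(\tilde\lambda)=0$ by \eqref{RRt}, and there
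is nothing to prove. So assume that $R(\lambda)\ne0$. By (a) and
Lemma~\ref{lemres}, some $b_S^M$ then occurs in both expansions, and the ratio
of its two coefficients is $c_0$.

\smallskip
\noindent2. \emph{The quotient is a monomial.} By \eqref{shift},
\begin{equation}\label{Mshift}
D_{M+1}(\lambda)=\bigl((-1)^{n-1}p^n\lambda\bigr)^ND_M(p\lambda).
\end{equation}
Since $D_M(\lambda)\ne0$ for some $M$, the function $D$ is not identically
zero. By Lemma~\ref{lemzero}, as functions of $\lambda$,
$D/\tilde D=\lambda^s\exp\varphi(\lambda)$ with $s\in\Z$ and $\varphi$
holomorphic on $\C^*$.

The series for $\vartheta_{n,l}$ shows that $\log|D|\le c(1+\log^2\rho)$ on
the circle $|\lambda|=\rho$. The mean of $\log|D|$ over this circle is convex
in $\log\rho$, so it is bounded below by an affine function of $\log\rho$.
Hence the mean of $\bigl|\log|D|\bigr|$ is $O(1+\log^2\rho)$. The same holds
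for $\tilde D$, and therefore for the mean of $|\operatorname{Re}\varphi|$.
Letting $\rho\to0$ and $\rho\to\infty$ in the Fourier coefficients of
$\operatorname{Re}\varphi$ shows that $\varphi$ is constant. Thus
$D=c\lambda^s\tilde D$ with $c\ne0$. By \eqref{Mshift}, its dual, and
induction on $M$,
\begin{equation}\label{omega}
D_M(\lambda)=c\lambda^s\omega^M\tilde D_M(\tilde\lambda),\qquad
\omega=p^s\bigl((-1)^Kp^n\beta\bigr)^N.
\end{equation}
Applying \eqref{fact} to $\det Q$ shows that $\omega=p^iB$ for some $i\in\Z$.

\smallskip
\noindent3. \emph{Comparing coefficients.} Return to the fixed $\lambda$ and
the set $S$ of Step~1. By \eqref{omega}, $(p^{-i}b_S)^M$ occurs in
$B^M\tilde D_M$ and $(p^ib_S)^M$ occurs in $D_M$. So (b) gives $i=0$.
Comparing the coefficients of $b_S^M$ gives $c\lambda^s=c_0$. Hence
$D=c_0\tilde D$ and $R=c_0\tilde R$, which proves \eqref{thmAgl}.
\end{proof}

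\begin{proof}[Proof of Theorem~\ref{thmA0}]
By \eqref{RR} we have $\tilde\cY_0=0$. Suppose first that $\cY_0$ contains
some $g\ne0$. Then $R=0$. The function $y(z)=g(z)-\lambda z^{-n}g(pz)$ belongs
to $\cY$, and
\[
\oint\Phi y=\oint\Phi(z)g(z)-\oint\Phi(pz)g(pz)=0.
\]
Since $y=0$ for at most one value of $\lambda$, we get $D=0$ as well.

Otherwise the system is regular. Lemma~\ref{lemzero} and the growth argument
of Step~2 give $D=c\lambda^s\theta(\lambda/\beta;p)^N$. Then \eqref{Mshift}
gives $D_M=\omega^MD$, with $\omega$ as in \eqref{omega}. Let
$\lambda\notin\beta p^\Z$. By (a) and Lemma~\ref{lemres}, the coefficient of
$B^M$ in $D_M$ is $R\ne0$. Hence $\omega=B$ and $D=R$. The remaining values of
$\lambda$ follow by continuity.
\end{proof}

\section{Elliptic beta integrals}\label{secC}

Let $S_n(p)$ be the space of $f\in\Theta_{2n-2}(p^{1-n};p)$ which are
\emph{even}, meaning that $f(1/z)=f(z)$. It has dimension $n$. The determinant
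of any basis is a nonzero multiple of the product below
(see e.g.\ \cite{RoS}), and we call a basis $f_1(z;p),\dots,f_n(z;p)$
\emph{normalized} if
\[
\det_{1\le k,l\le n}f_k(z_l;p)=V_p(z_1,\dots,z_n)
:=\prod_{k<l}z_k^{-1}\theta(z_kz_l^{\pm1};p).
\]
We have
\begin{equation}\label{VV}
V_p(z_1,\dots,z_n)V_q(z_1,\dots,z_n)
=\prod_{k<l}\frac1{\Gamma(z_k^{\pm1}z_l^{\pm1})}.
\end{equation}
The type I elliptic beta integral for $C_n$ \cite{DS,R1}, in the determinantal
form of \cite{RS}, states that for normalized bases and
$t_1\cdots t_{2n+4}=pq$,
\begin{equation}\label{betaC}
\det_{1\le k,l\le n}\left(\frac\kappa2\oint f_k(z;p)f_l(z;q)
\frac{\prod_{j=1}^{2n+4}\Gamma(t_jz^{\pm1})}{\Gamma(z^{\pm2})}\right)
=\prod_{i<j}\Gamma(t_it_j).
\end{equation}
The case $n=1$ is Spiridonov's integral~\cite{Sp}.

For matrices the right-hand side cannot simply be extended over all pairs of
the $t_j$: if $P$ is diagonal, only pairs from the same diagonal entry occur.
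The square of the right-hand side, however, can be written in terms of
residues. Let $r$, $e$, $P$ and $G$ be as in Subsection~\ref{subsecnc}. Choose
a basis $\phi_1,\dots,\phi_r$ of $\Theta_r(-e;p)$, scaled so that
(cf.\ \cite{RoS})
\[
\det_{1\le k,l\le r}\phi_k(z_l)
=\frac{\theta(-z_1\cdots z_r/e;p)}{\theta(-1;p)}
\prod_{k<l}z_l\,\theta(z_k/z_l;p).
\]
Define $\psi_1,\dots,\psi_r$ in the same way with $(e,p)$ replaced by
$(1/e,q)$, and put
\begin{equation}\label{defcR}
\cR(G)=\det_{1\le k,l\le r}
\left(\kappa\sum_t\phi_k(t)\,\psi_l(1/t)\,\res_tG\right).
\end{equation}
Here $t$ runs over the distinct values of the $t_j$. A determinant with
$N\times N$ matrices as entries always means the determinant of the block
matrix. For $N=1$ and distinct $t_j$ we have
$\kappa\res_{t_j}G=\prod_i\Gamma(t_it_j)\prod_{i\ne j}\Gamma(t_i/t_j)$, while
$\det\phi_k(t_l)\det\psi_k(1/t_l)=1/\prod_{i\ne j}\Gamma(t_i/t_j)$. Hence
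\begin{equation}\label{cR1}
\cR(G)=\prod_{i,j=1}^r\Gamma(t_it_j)\qquad(N=1).
\end{equation}

We also allow $h\ge0$ scalar parameters $s=(s_1,\dots,s_h)$, where
\begin{equation}\label{bals}
r+h=2n+4,\qquad e\,s_1\cdots s_h=pq,
\end{equation}
and none of the products $s_is_j$, $s_it_j$ lies in $\Lambda_-$. Put
\[
G_s(z)=G(z)\prod_{i=1}^h\Gamma(s_iz^{\pm1}),\qquad
\Delta(s)=\det_{1\le k,l\le n}\left(\frac\kappa2\oint
f_k(z;p)f_l(z;q)\frac{G_s(z)}{\Gamma(z^{\pm2})}\right).
\]
The bases are normalized, the inner set $\cB_s$ is the union of the
$t_j\Lambda_+$ and the $s_i\Lambda_+$, and the outer set is $\cB_s^{-1}$.

\begin{Theorem}\label{thmC}
Let $G$ be a noncommutative elliptic gamma function for $P$. There is a
constant $C$, depending only on $G$, such that for all $h$ and $s$ as above
\begin{equation}\label{thmCgl}
\Delta(s)=C\prod_{1\le i<j\le h}\Gamma(s_is_j)^N
\prod_{i=1}^h\prod_{j=1}^{rN}\Gamma(s_it_j).
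\end{equation}
It satisfies
\begin{equation}\label{thmCgl2}
C^2=\frac{\cR(G)}{\prod_{j=1}^{rN}\Gamma(t_j^2)}.
\end{equation}
In particular, if $r=2n+4$ and $e=pq$, then
\begin{equation}\label{thmCgl3}
\det_{1\le k,l\le n}\left(\frac\kappa2\oint
f_k(z;p)f_l(z;q)\frac{G(z)}{\Gamma(z^{\pm2})}\right)^{2}
=\frac{\cR(G)}{\prod_{j=1}^{rN}\Gamma(t_j^2)}.
\end{equation}
\end{Theorem}

Formula \eqref{intro} is the case $n=1$ of \eqref{thmCgl3}. The first two
steps of the proof adapt the recurrence and the residue argument of Rains and
Spiridonov~\cite{RS}. For $N=1$ they suffice, because all parameters are then
scalar. For $N>1$ they say nothing about the value of $C$, which we obtain
from Theorem~\ref{thmA0}.

\begin{proof}[Proof of Theorem~\ref{thmC}]
We proceed in four steps.

\smallskip
\noindent1. \emph{A recurrence.} Let $h\ge2$, and suppose for the moment that
$s$ is generic with $e\,s_1\cdots s_h=p$. Put
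$P_s(z)=P(z)\prod_i\theta(s_iz;p)$ and
\[
\Omega(z)=\frac{z^{-n-1}P_s(z)-z^{n+1}P_s(1/z)}{z^{-1}\theta(z^2;p)}.
\]
The numerator is odd and has entries in $\Theta_{2n+4}(p^{-n-2})$, so it
vanishes where $z^2\in p^\Z$. Thus $\Omega$ has entries in $S_{n+1}(p)$. For
$f\in S_n(q)$ we have
\[
\frac{\Omega(z)G_s(z)f(z)}{\Gamma(z^{\pm2})}=T(z)+T(1/z),\qquad
T(z)=z^{-n}\theta(z^{-2};q)f(z)P_s(z)G_s(z).
\]
By \eqref{G1} the product $P_sG_s$ is invariant under $z\mapsto1/(qz)$, while
$z^{-n}\theta(z^{-2};q)f(z)$ changes sign. Hence the poles of $T$ lie in
$\cB_s\cup(q\cB_s)^{-1}$, and this substitution gives $\oint T=-\oint T$.
Therefore
\begin{equation}\label{exact}
\oint\frac{\Omega(z)G_s(z)f(z)}{\Gamma(z^{\pm2})}=0\qquad(f\in S_n(q)).
\end{equation}

Consider the space of rows with entries in $S_{n+1}(p)$, which has dimension
$(n+1)N$. We define two alternating forms in $nN$ such rows. The first is the
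determinant of their integrals against the columns of the matrices
$\frac\kappa2G_s(z)f_l(z;q)/\Gamma(z^{\pm2})$. The second is the determinant,
with respect to a normalized basis, of the rows of $\Omega$ followed by the
given rows. By \eqref{exact} both forms factor through the quotient by the
rows of $\Omega$. This quotient has dimension $nN$ unless the second form is
zero, so the two forms are linearly dependent.

Evaluate them on the rows of $\theta(s_1z^{\pm1};p)f_k(z;p)I$, $1\le k\le n$.
The first form gives $\Delta(qs_1,s_2,\dots,s_h)$. To compute the second,
evaluate all rows at $s_1,z_1,\dots,z_n$ and divide the resulting block
triangular determinant by $V_p(s_1,z_1,\dots,z_n)^N$. Since $P_s(1/s_1)=0$,
this gives
\[
s_1^{nN}\det\Omega(s_1)=\det P(s_1)\prod_{i\ne1}\theta(s_1s_i;p)^N.
\]
Doing the same with $s_2$, we conclude that
\begin{multline}\label{rec}
\Delta(qs_1,s_2,\dots)\prod_j\theta(s_2t_j;p)\prod_{i\ge3}\theta(s_2s_i;p)^N\\
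=\Delta(s_1,qs_2,\dots)\prod_j\theta(s_1t_j;p)\prod_{i\ge3}\theta(s_1s_i;p)^N.
\end{multline}

Now return to \eqref{bals} and let $h\ge6$. Fix generic $s_3,\dots,s_h$, so
that $s_1s_2$ is fixed. By \eqref{rec}, the quotient of $\Delta(s)$ by the
product of gamma functions in \eqref{thmCgl} is a $q$-periodic function of
$s_1$. It is holomorphic except possibly where one of
\[
s_1^2,\quad s_2^2,\quad s_1x,\quad s_2x\qquad
(x\in\{t_1,\dots,t_{rN},s_3,\dots,s_h\})
\]
lies in $\Lambda_-\cup pq\Lambda_+$. By (S2), genericity and $h\ge6$, at most
one of these quantities lies in $\Lambda$ along any given $q$-orbit. It
excludes at most half of that orbit. So all singularities are removable, and
the quotient is independent of $s_1$. By continuity and symmetry in the $s_i$
it is a constant $C_h$.

\smallskip
\noindent2. \emph{Removing scalar parameters.} Let $s$ be any admissible
$h$-tuple, $h\ge0$, and let $d\ge3$. Form $s'$ by adjoining the $2d$
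parameters $u_i$ and $\tau_i/u_i$, $1\le i\le d$. Here the $u_i$ are generic,
$\tau_1\cdots\tau_d=1$, and all $\tau_i\ne1$ tend to $1$. The contour is
pinched only at the points $u_i^{\pm1}$. Moving it across these poles, we
write the integral belonging to $f\in S_{n+d}(p)$ and $f'\in S_{n+d}(q)$ as a
convergent integral plus
\[
\sum_{i=1}^d\Gamma(\tau_i)f(u_i)f'(u_i)\,G_s(u_i)
\prod_{j\ne i}\Gamma(u_j^{\pm1}u_i^{\pm1})\,(1+o(1)).
\]
In $S_{n+d}(p)$ take the $n$ functions
$f_k(z;p)\prod_iu_i^{-1}\theta(u_iz^{\pm1};p)$, preceded by $d$ functions
$\ell_i$ with $\ell_i(u_j)=0$ for $j\ne i$ and
$\prod_i\ell_i(u_i)=V_p(u_1,\dots,u_d)$. This basis is normalized. Do the same
for $q$. Then only the $d$ diagonal blocks belonging to the $\ell_i$ are
unbounded, and the complementary $n\times n$ array of blocks tends to the
matrix defining $\Delta(s)$. By \eqref{VV} and \eqref{G2},
\[
\frac{\Delta(s')}{\prod_i\Gamma(\tau_i)^N}\longrightarrow
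\Delta(s)\prod_{i<j}\Gamma(u_i^{\pm1}u_j^{\pm1})^N
\prod_{i,j}\Gamma(s_ju_i^{\pm1})^N\prod_{i,j}\Gamma(t_ju_i^{\pm1}).
\]
Comparison with Step~1 proves \eqref{thmCgl} for $s$, with the constant
$C_{h+2d}$. As $d\ge3$ is arbitrary, all the constants $C_h$ have a common
value $C$.

\smallskip
\noindent3. \emph{An auxiliary system.} Put $K=r+4=2k$. Take generic
$u_1,\dots,u_4,u_1',\dots,u_4'$ with $e^2\prod_iu_iu_i'=1$, and let
\begin{gather*}
\hat P(z)=-q^{-k}z^{-K}P(z)\prod_{i=1}^4\theta(u_i'z;p),\qquad
\hat Q(z)=P(1/z)\prod_{i=1}^4\theta(u_i/z;p),\\
\hat G(z)=G(z)\prod_{i=1}^4\Gamma(u_i'z)\Gamma(u_i/z).
\end{gather*}
For the $a_j$ take the $1/t_j$ and $N$ copies of each $1/u_i'$. For the $b_j$
take the $t_j$ and $N$ copies of each $u_i$. This is a balanced system of type
$(K,0)$. Condition (S3) is inherited from the $t_j$, because the $u_i$ alone
are subject to no relation. Since $\det\hat G$ is the function \eqref{gamma}
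of this system, Lemma~\ref{lemW} shows that $\cY$ consists of the vectors
$\hat G\psi$, where $\psi$ is a column with entries in $\Theta_K(-q^{-k};q)$.
So $\dim\cY=KN$, and Theorem~\ref{thmA0} applies. We take $\lambda=-p^{-k}$.

By continuity the resulting identity persists for $u_i'=u_i$, where
$u=(u_1,\dots,u_4)$ is generic subject to $e\,u_1u_2u_3u_4=1$. It then reads
\begin{equation}\label{aux}
\det_{1\le i,j\le K}\Bigl(\oint\hat\phi_i\hat\psi_jG_u\Bigr)
=\det_{1\le i,j\le K}\Bigl(\sum_b\res_b\hat\phi_i\hat\psi_jG_u\Bigr).
\end{equation}
Here $\hat\phi_i$ and $\hat\psi_j$ are bases of $\Theta_K(-p^{-k};p)$ and
$\Theta_K(-q^{-k};q)$, and $b$ runs over the values of the $t_j$ and the
$u_i$.

\smallskip
\noindent4. \emph{Even and odd parts.} We compute both sides of \eqref{aux}.
The sign $\doteq$ denotes equality up to a factor $c^N$, where $c\ne0$ may
depend on $r$, $e$, $u$ and the scalar bases, but not on $N$ or $P$.

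The functions $\epsilon^-_p(z)=z^{-1}\theta(z^2;p^2)$ and
$\epsilon^+_p(z)=\theta(pz^2;p^2)$ lie in $\Theta_2(-1/p)$. The first is odd
and the second is even, so
\[
\Theta_K(-p^{-k};p)=\epsilon_p^-S_k(p)\oplus\epsilon_p^+S_k(p),
\]
and likewise for $q$. Since $G_u$ is even, the left-hand side of \eqref{aux}
is a product of two determinants. The formulae of Section~\ref{secprel} give
\[
\epsilon_p^-\epsilon_q^-
=-\frac{\prod_{\sigma^2\in\{p,q\}}\Gamma(\sigma z^{\pm1})}{\Gamma(z^{\pm2})},
\qquad
\epsilon_p^+\epsilon_q^+
=\frac{\prod_{\sigma^2\in\{1,pq\}}\Gamma(\sigma z^{\pm1})}{\Gamma(z^{\pm2})}.
\]
In each case the four numbers $\sigma$ have product $pq$. So the two
determinants are, in the sense of $\doteq$,
\[
\Delta(u,\sqrt p,-\sqrt p,\sqrt q,-\sqrt q)\qquad\text{and}\qquad
\Delta(u,1,-1,\sqrt{pq},-\sqrt{pq}).
\]
Formula \eqref{thmCgl} extends to the second of these by continuity. Indeed,
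when $s_i\to\pm1$ the residue of the integrand at $z=s_i$ contains the factor
$1/\Gamma(s_i^{-2})$ and tends to zero, so the contour may first be moved
across this pole. By \eqref{thmCgl} and \eqref{dup}, the left-hand side of
\eqref{aux} is therefore
\begin{equation}\label{left}
\doteq C^2\prod_{i,j}\Gamma(u_it_j)^2\prod_j\Gamma(t_j^2).
\end{equation}

On the right-hand side of \eqref{aux} use bases which begin with
\[
z^{-k}\phi_l(z)\prod_{i=1}^4\theta(z/u_i;p)\qquad\text{and}\qquad
z^k\psi_l(1/z)\prod_{i=1}^4\theta(u_i/z;q)\qquad(1\le l\le r).
\]
Complete each by four functions whose values at $u_1,\dots,u_4$ form the
identity matrix. As in the proof of Lemma~\ref{lemres}, the matrix of residues
is a product $FH$ of two square matrices, and in these bases both are block
triangular. The blocks belonging to the $u_i$ contribute
\[
\doteq\prod_i\det G(u_i)=\prod_{i,j}\Gamma(t_ju_i^{\pm1}).
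\]
The blocks belonging to the $t_j$ are those for $\cR(G)$, except that the
residue at $t$ is multiplied by
\[
\frac1\kappa\prod_i\theta(t/u_i;p)\,\theta(u_i/t;q)\,\Gamma(u_it^{\pm1})
=\frac1\kappa\prod_i\frac{\Gamma(u_it)}{\Gamma(t/u_i)}.
\]
So the right-hand side of \eqref{aux} is
$\doteq\cR(G)\prod_{i,j}\Gamma(u_it_j)^2$. Together with \eqref{left} this
gives
\[
C^2\prod_j\Gamma(t_j^2)=c^N\cR(G),
\]
with $c$ independent of $N$ and $P$. For $N=1$ and generic $t_j$ we have
$C=\prod_{i<j}\Gamma(t_it_j)$ by \eqref{betaC}, so \eqref{cR1} shows that
$c=1$. This proves \eqref{thmCgl2}, and \eqref{thmCgl3} is the case $h=0$.
\end{proof}

\section{More identities}\label{secmore}

\subsection{Series}

The remaining terms of the asymptotic expansion in Section~\ref{secA} give
identities in which no transcendental solution appears. In analogy with the
shifted factorials of type I in \cite{S1}, let
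\[
\left\lceil\begin{matrix}P\\Q\end{matrix};b\right\rfloor_k
=Q(bq^k)^{-1}P(bq^{k-1})\cdots Q(bq^2)^{-1}P(bq)\,Q(bq)^{-1}P(b).
\]

\begin{Theorem}\label{thmseries}
Let $n\ge2$, and let $P$ and $Q$ have entries in the same space
$\Theta_n(\beta)$. Suppose that the zeros $b_1,\dots,b_{nN}$ of $\det Q$
modulo $p^\Z$ are simple and pairwise incongruent, and let $v_j$ span the
kernel of $Q(b_j)$. Then, as formal power series in $\xi$,
\begin{equation}\label{seriesgl}
\det\left(\sum_{k\ge0}\xi^k\,\Phi(b_jq^k)
\left\lceil\begin{matrix}P\\Q\end{matrix};b_j\right\rfloor_kv_j
\right)_{1\le j\le nN}
=\det\bigl(\Phi(b_j)v_j\bigr)_{1\le j\le nN},
\end{equation}
where the $j$th column of each matrix is displayed.
\end{Theorem}

For $N=1$ this is a degenerate case of the transformation of Kajihara and
Noumi~\cite{KN} and Rosengren~\cite{Ro}.

\begin{proof}
Replacing $b_j$ by $pb_j$ multiplies the $j$th column on both sides by
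$\lambda b_j^{-n}$, and the coefficients of both sides are continuous in the
data. By Lemma~\ref{lemgen} we may thus assume that we have a regular balanced
system of type $(n,0)$. The proof of Theorem~\ref{thmA0} shows that
$D_M=B^MR$. So the coefficient of $(Bq^k)^M$ in the expansion of $D_M$
vanishes for $k\ge1$. By (S3) only the poles $b_jq^l$ contribute to it, and by
\eqref{eq},
\[
\res_{b_jq^l}Y=
\left\lceil\begin{matrix}P\\Q\end{matrix};b_j\right\rfloor_l\res_{b_j}Y.
\]
Hence this coefficient is $\det H$ times the coefficient of $\xi^k$ on the
left-hand side of \eqref{seriesgl}, where $H$ is the invertible matrix from
the proof of Lemma~\ref{lemres}.
\end{proof}

\subsection{A star-triangle relation}

When two of the six parameters of the elliptic beta integral are scalars, the
integral itself can be identified, and not only its determinant. That the
integral operator below carries solutions of elliptic difference equations to
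solutions is part of Rains' general theory \cite[Sec.~13.4]{R2}. What
Theorem~\ref{thmC} adds is the determinant.

\begin{Theorem}
Let $G$ be a noncommutative elliptic gamma function with $r=4$. Let
$e\tau^2=pq$, and assume that none of $\tau^4$, $\tau^4t_j^2$, $\tau^2t_it_j$
lies in $\Lambda$. Then
\[
J(x)=\frac\kappa{2\,\Gamma(\tau^2)}\oint
\frac{\Gamma(\tau x^{\pm1}z^{\pm1})}{\Gamma(z^{\pm2})}\,G(z)
\]
satisfies \eqref{G1} with $P(z)$ replaced by $P(\tau z)$. Its poles are simple
and lie in the sets $(\tau t_j\Lambda_+)^{\pm1}$, and
\[
\res_{\tau t_j}J=\frac{\Gamma(\tau^2t_j^2)}{\Gamma(t_j^2)}\res_{t_j}G,\qquad
\det J(x)=C\prod_{j=1}^{4N}\Gamma(\tau t_jx^{\pm1}),
\]
with $C$ as in Theorem~\ref{thmC}.
\end{Theorem}

\begin{proof}
The determinant is the case $s=(\tau x,\tau/x)$ of \eqref{thmCgl}, and clearly
$J(1/x)=J(x)$. Apply \eqref{exact} with $n=1$, $s_1=\tau x$ and
$s_2=\tau/(qx)$. Interpolation at $s_1$ and $s_2$ gives
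\[
s_1\theta(s_2/s_1;p)\,\Omega(z)
=P(s_1)\,\theta(s_2z^{\pm1};p)-P(s_2)\,\theta(s_1z^{\pm1};p),
\]
so \eqref{exact} says that $P(\tau x)J(x)=P(\tau/(qx))J(qx)$.

The contour can be pinched only if $x^{\pm1}\in\tau t_j\Lambda_+$ or
$\tau^2x^{\pm2}\in\Lambda_-$, for one of the two signs. In the second case, by
our assumptions, the orbit $xq^\Z$ contains points where $J$ is holomorphic,
and both coefficients of the difference equation are invertible along it. So
the singularity is removable. In the first case we move the contour across
finitely many poles of $G$, and the resulting residues have simple poles in
$x$. Near $x=\tau t_j$ the only singular term is
\[
\frac{\kappa\,\Gamma(\tau x^{\pm1}t_j^{\pm1})}
{\Gamma(\tau^2)\,\Gamma(t_j^{\pm2})}\res_{t_j}G,
\]
and it has the stated residue.
\end{proof}

Thus, whenever $\cR(G)\ne0$, the matrix $C^{-1/N}J$ has the defining
properties of the gamma function for $P(\tau z)$. For $N=1$ the formula for
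the residue determines $J$, and one recovers the elliptic beta integral.

\end{document}
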